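\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\textup{d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\Nili}{{\mathrm{Nil}^3_1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Great circles and harmonic Gauss maps]{Do Carmo's conjecture on the image of a harmonic Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do Carmo conjectured that the Gauss image of a complete constant mean curvature surface in $\R^3$, other than a plane or a round cylinder, contains a neighbourhood of a great circle. We disprove this with an explicit properly immersed surface. We then show that the great circle itself is present under very general conditions. Every non-constant harmonic map from a torus to $\SSS^2$ covers a great circle, and the image of every non-constant harmonic map from $\C$ to $\SSS^2$ has one in its closure. The latter also holds for the Gauss map of any complete surface of non-zero constant mean curvature that is embedded, parabolic, or of subexponential area growth. As an application, we study which null directions occur along the singular set of a maximal surface in the Lorentzian Heisenberg group.
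\end{abstract}

\keywords{Harmonic maps, Gauss map, constant mean curvature, maximal surfaces, Heisenberg group}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 53C43}

\maketitle

\section{Introduction}

\subsection{Background}
Spacelike maximal surfaces in the Heisenberg group $\Nili$, with the Lorentzian metric for which the center is timelike, are described by harmonic maps into $\SSS^2$ (Lee \cite{lee}, Brander and Kobayashi \cite{bk}). The maps that occur are the Gauss maps $N$ of surfaces of non-zero constant mean curvature (CMC) in $\R^3$. One map $N$ gives a maximal surface $f^v$ for each choice of vertical axis $v\in\SSS^2$, and $f^v$ is singular where $N$ meets the great circle $v^\perp$.

The global theory of these surfaces thus depends on how a harmonic map meets great circles. Hoffman, Osserman and Schoen \cite{hos} proved that the Gauss image of a complete CMC surface \emph{meets every} great circle, and it is deduced in \cite{bk} that $\Nili$ has no complete regular maximal surface. Our subject is the complementary question: must the image \emph{contain some} great circle?

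\subsection{The great circle problem}
The Gauss image of a round cylinder is a great circle, and that of an unduloid is a band around one. A conjecture of do Carmo says that this is the general picture. It appears in two forms.
\begin{enumerate}
\item[(S)] The Gauss image of a complete CMC surface which is not a round cylinder contains a neighbourhood of a great circle (see Fornari and Ripoll \cite{fr}).
\item[(W)] The Gauss image of a complete CMC surface contains a great circle.
\end{enumerate}
Seaman \cite{seaman} proved (W) for helicoidal surfaces. The other cases known to us follow directly from a degree count or from the presence of an unduloid at infinity, as in \cite{kks,mt}.

For general harmonic maps there are Liouville theorems when the image avoids a half great circle or satisfies a related topological condition (Solomon \cite{solomon}; Jost, Xin and Yang \cite{jxy}). These rest on convex functions. However, a region of $\SSS^2$ without great circles need not support a strictly convex function. Building on an example of Kendall \cite{kendall}, Assimos and Jost \cite{aj} showed that such a region can even contain a non-constant harmonic image of a closed surface of higher genus.

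We use a conservation law in place of convexity. If $N$ omits two points $u,u'$, then the preimage of the arc between them consists of curves without ends. Along these curves the height, in the direction $u$, of the associated surface of constant Gaussian curvature is monotone. Averaging over the curves, in the spirit of asymptotic cycles \cite{schwartzman}, produces the axis of the required great circle.

\subsection{Outline of this article}
Section \ref{sec:prelim} contains three lemmas on harmonic maps from the plane.

In Section \ref{sec:example} we show that (S) is false (Theorem \ref{thm:counter}). The Gauss image of the counterexample is pinched at one point.

In Section \ref{sec:plane} we prove that, for a recurrent harmonic map, such a pinch is the only way in which (S) can fail, and that (W) always holds (Theorem \ref{thm:recurrent}). This gives a theorem of Picard type for all harmonic maps from $\C$ to $\SSS^2$, with no growth assumption (Theorem \ref{thm:picard}).

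In Section \ref{sec:cmc} we treat complete CMC surfaces of arbitrary topology that are embedded or have Cheeger constant zero (Theorem \ref{thm:cmc}). The closure of the Gauss image then contains a great circle. If the mean of $|K|$ is positive, (W) holds, and for embedded surfaces so does (S). We end with the consequences for $\Nili$. We do not prove (W) in full: Remark \ref{rem:open} lists the remaining cases.

\section{Harmonic maps from the plane}\label{sec:prelim}

\subsection{Normalized maps}
Write $z=x+iy$, $*\dd x=\dd y$ and $*\dd y=-\dd x$. A map $N:\C\to\SSS^2$ is harmonic if $\Delta N+|\dd N|^2N=0$. It is then real analytic, and there is a map $F:\C\to\R^3$ with
\begin{equation}\label{eq:F}
 \dd F=N\times *\dd N .
\end{equation}
Up to sign, $F$ is the surface of constant Gaussian curvature of \cite[Section 1.2]{bk}. The Hopf differential $(N_z\cdot N_z)\,\dd z^2$ is holomorphic.

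\begin{definition}
A harmonic map $N:\C\to\SSS^2$ is \emph{normalized} if $|\dd N|$ is bounded and
\begin{equation}\label{eq:norm}
 |N_x|^2-|N_y|^2=1,\qquad N_x\cdot N_y=0 .
\end{equation}
A normalized map is \emph{circular} if its image lies in a great circle.
\end{definition}

A circular map is $(\cos x,\sin x,0)$ up to a rotation, so it is the Gauss map of a round cylinder. By elliptic estimates, all derivatives of a normalized map are bounded. We give the set of normalized maps the $C^1_{\rm loc}$ topology. Those with a given bound on $|\dd N|$ form a compact metrizable space, on which $\C$ acts by translations.

For $w'\ne\pm w$ in $\SSS^2$, we denote by $(w,w')$ the open minimizing arc from $w$ to $w'$.

\subsection{Essential values and pinch values}
We call $w$ an \emph{essential value} of $N$ if there is a closed disc $D$ with $w\notin N(\partial D)$ and $\deg(N,D,w)\neq0$. All other points of $\SSS^2$, including the omitted ones, are \emph{inessential}. The essential values form an open set. A compact set of essential values has a neighbourhood that is covered by every map close enough to $N$ on a large enough disc.

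We call $w$ a \emph{pinch value} if $N^{-1}(w)$ is not discrete.

\begin{lemma}\label{lem:pinch}
Let $N$ be normalized and not circular.
\begin{enumerate}
\item Every non-isolated point of $N^{-1}(w)$ lies on a vertical line $x=x_0$ on which $N\equiv w$. The vertical lines on which $N$ is constant form a discrete family. In particular there are at most countably many pinch values.
\item On such a line, the angle $\beta(y)\in\R$ of the unit vector $N_x(x_0,y)\in T_w\SSS^2$ is not constant. If $\beta_0$ is interior to the range of $\beta$, then each of the geodesic rays from $w$ with angles $\beta_0$ and $\beta_0+\pi$ contains values of $N$, different from $w$, arbitrarily close to $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $N_x\ne0$, the set $N^{-1}(w)$ lies locally in an analytic arc $x=g(y)$. Near a non-isolated point it is the whole arc. Then $g'N_x+N_y=0$, and \eqref{eq:norm} gives $g'=0$. By analyticity $N\equiv w$ on the whole vertical line. If such lines accumulated, we would have $N_y\equiv0$, and $N$ would be circular.

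(2) If $\beta$ were constant, $N$ would have the Cauchy data of a circular map, and would be circular by analyticity. In a stereographic coordinate $\zeta$ centered at $w$, the function $(\zeta\circ N)/(x-x_0)$ is continuous and non-zero near the line, and has argument $\beta$ on it. Now apply the intermediate value theorem in $y$, for small $x-x_0$ of either sign.
\end{proof}

\subsection{Angle functions}
A map whose differential stays away from zero cannot wind quickly around any point.

\begin{lemma}\label{lem:osc}
Let $N$ map the unit disc to $\SSS^2$, with $\|N\|_{C^2}\le\Lambda$ and $|N_x(0)|\ge1/\Lambda$. Let $\zeta$ be a stereographic coordinate centered at $N(0)$. Then $0$ has a simply connected neighbourhood $B$, containing a disc of radius $\delta(\Lambda)>0$ about $0$, on which $|\zeta\circ N|\le 1$ and the following holds for all $c\in\C$. A continuous branch of $\arg(\zeta\circ N-c)$, defined on $B$ minus a discrete set or on a horizontal segment in $B$, oscillates by at most $2\pi$.
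\end{lemma}

\begin{proof}
Rotate $\zeta$ so that $(\zeta\circ N)_x(0)>0$. On a disc of uniform size, $\xi=\Re(\zeta\circ N)$ is increasing in $x$ and $(\xi,y)$ are coordinates. Let $B$ be a small rectangle in these coordinates. The line $\xi=\Re c$ cuts $B$, or a horizontal segment, into at most two connected parts. On each part $\zeta\circ N-c$ stays in a half-plane.
\end{proof}

The next lemma is a variant of the use of the longitude in \cite{solomon,jxy}.

\begin{lemma}\label{lem:liouville}
Let $N$ be normalized, and let $\Omega$ be a component of $\C\setminus N^{-1}\{\pm w\}$. If the longitude of $N$ about the axis $w$ has a bounded continuous branch $\theta$ on $\Omega$, then $N$ is circular. In particular, $N$ is circular if it omits an open half great circle.
\end{lemma}

\begin{proof}
Put $r=|N\times w|$. Then $r^2\dd\theta=w\cdot(N\times\dd N)$, so $\operatorname{div}(r^2\nabla\theta)=0$ and $r|\nabla\theta|\le|\dd N|$. Test the equation with $\chi^2\eta\theta$. Here $\chi\in C_c^\infty(\C)$, and $\eta$ is a function of $r$ that vanishes for $r\le\varepsilon$, equals $1$ for $r\geq2\varepsilon$, and satisfies $|\nabla\eta|\le C/\varepsilon$. The term containing $\nabla\eta$ is bounded by a constant times the area of $\{\varepsilon<r<2\varepsilon\}\cap\operatorname{supp}\chi$, which tends to $0$ with $\varepsilon$. Hence
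\[
 \int_\Omega\chi^2r^2|\nabla\theta|^2\le4\sup\theta^2\int_\C|\nabla\chi|^2 .
\]
Logarithmic cut-off functions $\chi$ show that $\theta$ is constant. So $N(\Omega)$ lies in a great circle, and by analyticity so does $N(\C)$.
\end{proof}

\section{A CMC surface with a pinched Gauss image}\label{sec:example}

We use separable solutions of the sinh-Gordon equation, of the kind with which Abresch \cite{abresch} and Walter \cite{walter} described the Wente tori. The point is to choose the parameters so that a whole family of curvature lines has one and the same normal.

\begin{theorem}\label{thm:counter}
There is a complete, properly immersed, periodic annulus in $\R^3$ with $H=1/2$, not covering a round cylinder, whose Gauss image meets some closed half great circle in exactly one point. This Gauss image contains no neighbourhood of any great circle. Hence \textup{(S)} is false.
\end{theorem}

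\begin{proof}
For $\alpha\in(0,1)$ and small $\varepsilon$, let $U(x)$ and $V(y)$ solve
\[
 U''=-\alpha U-2\varepsilon^2U^3,\qquad V''=-(1-\alpha)V-2\varepsilon^2V^3,
\]
with value $0$ and derivative $1$ at the origin. Their first positive zeros $a$ and $b$ depend smoothly on $(\alpha,\varepsilon)$. We have $U(x+a)=-U(x)$, $V(y+b)=-V(y)$ and $V'(b/2)=0$. For $s=\varepsilon UV$, the equations and their first integrals give
\[
 \Delta s=-s\bigl(1+2\varepsilon^2(U^2+V^2)\bigr),\qquad
 |\nabla s|^2=\varepsilon^2(U^2+V^2)(1-s^2)-s^2 .
\]
Therefore $(1-s^2)\Delta s+2s|\nabla s|^2+s(1+s^2)=0$, which says that $\omega=2\artanh s$ satisfies
\[
 \Delta\omega+\sinh\omega\cosh\omega=0 .
\]
This is the integrability condition of the following system for a positive orthonormal frame $(N,T_1,T_2)$:
\begin{equation}\label{eq:frame}
\begin{aligned}
 N_x&=\cosh\omega\,T_1, & (T_1)_x&=-\cosh\omega\,N-\omega_yT_2, & (T_2)_x&=\omega_yT_1,\\
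 N_y&=\sinh\omega\,T_2, & (T_1)_y&=\omega_xT_2, & (T_2)_y&=-\sinh\omega\,N-\omega_xT_1 .
\end{aligned}
\end{equation}
Take the solution that equals the standard basis at $(0,b/2)$. Since $\Delta N=-\cosh(2\omega)N$, the map $N$ is harmonic. By \eqref{eq:F}, $F_x=\sinh\omega\,T_1$ and $F_y=\cosh\omega\,T_2$. So $f=F+N$ satisfies
\[
 f_x=e^\omega T_1,\qquad f_y=e^\omega T_2 .
\]
Thus $f$ is a complete immersion with Gauss map $N$. Its principal curvatures are $e^{-\omega}\cosh\omega$ and $e^{-\omega}\sinh\omega$. It has $H=1/2$, and it is not flat if $\varepsilon\ne0$.

On the line $y=b/2$ we have $\omega_y=0$. There the frame rotates about the constant vector $T_2=(0,0,1)$, and over each interval $ka\le x\le(k+1)a$ it turns through the angle
\[
 L(\alpha,\varepsilon)=\int_0^a\cosh\omega(x,b/2)\,\dd x .
\]
As $L(\alpha,0)=\pi/\sqrt\alpha$, the implicit function theorem gives $\alpha(\varepsilon)$ near $1/4$ with $L=2\pi$. We make this choice. On the lines $x=ka$ we have $\omega=0$ and hence $N_y=0$. Consequently
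\begin{equation}\label{eq:lines}
 N(ka,y)=w:=(1,0,0)\qquad\text{for all }k\in\Z,\ y\in\R .
\end{equation}

Along $x=0$ the frame rotates about $w$ at the rate $\omega_x=2\varepsilon V(y)$, whose integral over a period $2b$ is zero. So the frame has the periods $2a$ and $2ib$ of $\omega$. The corresponding translational periods of $f$ are $0$, because $F_x=0$ on $y=0$, and a vector close to $(0,0,2b)$. Hence $f$ induces a proper periodic immersion of $\C/2a\Z$.

As $\varepsilon\to0$, the periods stay bounded and $N\to(\cos x,\sin x,0)$ in $C^1_{\rm loc}$. Fix a small $\varepsilon\ne0$. By periodicity, $N$ omits the poles $(0,0,\pm1)$, and its longitude $\theta:\C\to\R$ has $\theta_x>0$ everywhere. By \eqref{eq:lines} and $L=2\pi$, we can take $\theta(ka,y)=2\pi k$. So $\theta\in2\pi\Z$ only on the lines $x=ka$, and $N(\C)$ meets the closed meridian through $w$ only at $w$.

Every great circle meets this closed meridian, and no point of the meridian is interior to $N(\C)$.
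\end{proof}

\begin{remark}
To first order in $\varepsilon$, the surface is a perturbation of the doubly covered round cylinder, and the latitude of $N$ is a multiple of $\sin(x/2)\cos(\sqrt3y/2)$. The Gauss image is a band that narrows to a point at $w$. It still contains the equator.
\end{remark}

\section{Great circles in the image of an entire harmonic map}\label{sec:plane}

\subsection{Recurrent maps}

\begin{definition}
A normalized map $N$ is \emph{recurrent} if for every neighbourhood $\mathcal U$ of $N$ there is $c>0$ such that
\[
 \liminf_{R\to\infty}\frac1{R^2}\int_\C\chi(z/R)\,\mathbf 1_{\mathcal U}\bigl(N(z+\cdot)\bigr)\,\dd x\,\dd y\ \ge\ c\int_\C\chi
\]
for all non-negative $\chi\in C_c^\infty(\C)$.
\end{definition}

Doubly periodic normalized maps are recurrent. More generally, let $\mu$ be a translation invariant probability measure on a compact invariant set of normalized maps. Then \emph{$\mu$-almost every map is recurrent}. To see this, apply the ergodic theorem for $\R^2$-actions \cite[Chapter 6]{krengel} to the dilates of each rational rectangle with a corner at $0$. It shows that, almost surely, the functions $z\mapsto\mathbf 1_{\mathcal U}(N(Rz+\cdot))$ converge weak-$*$ to a constant, namely the conditional expectation of $\mathbf 1_{\mathcal U}$ given the invariant sets. This is positive almost everywhere on $\mathcal U$. Now let $\mathcal U$ run through a countable base.

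Since $\C$ is abelian, every non-empty compact invariant set carries such a measure, and so contains a recurrent map.

\begin{theorem}\label{thm:recurrent}
Let $N$ be recurrent and not circular. Then there is a great circle $\gamma$ for which one of the following holds.
\begin{enumerate}
\item[(a)] Every point of $\gamma$ is an essential value.
\item[(b)] Every point of $\gamma$ except one, $w$, is an essential value. Moreover $N\equiv w$ on a line $x=x_0$, and $\gamma$ is tangent to $N_x(x_0,y_0)$ for some $y_0$ with $\beta'(y_0)\ne0$.
\end{enumerate}
\end{theorem}

The proof takes up the next two subsections. Throughout, we assume that no great circle satisfies (a). Let $P$ be the set of pinch values, and let $G$ be the set of inessential points outside $P$. The closure $\overline G$ consists of inessential points, and
\begin{equation}\label{eq:block}
 \overline G\ \text{ meets every great circle.}
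\end{equation}
Otherwise an open set of great circles would miss $\overline G$. One of them would also miss the countable set $P$, and would satisfy (a).

\subsection{The mean axis}
For distinct $u,u'\in G$, let $\zeta$ be a M\"obius coordinate on $\SSS^2$, oriented by the outer normal, with $\zeta(u)=0$ and $\zeta(u')=\infty$. The set $Z=N^{-1}\{u,u'\}$ is discrete, and $N$ has local degree zero at each of its points. Hence $\arg(\zeta\circ N)$ has a continuous branch $\theta_{u,u'}$ on $\C\setminus Z$. Up to constants, $\theta_{u,u'}+\theta_{u',u''}=\theta_{u,u''}$, where we set $\theta_{u,u}=0$.

In any stereographic coordinate, $\theta_{u,u'}$ is the difference of two arguments of the kind considered in Lemma \ref{lem:osc}, one of them being absent if $u$ or $u'$ is the point at infinity. Therefore
\begin{equation}\label{eq:lip}
 |\theta_{u,u'}(z)-\theta_{u,u'}(z')|\le C(1+|z-z'|),
\end{equation}
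with $C$ independent of $u$ and $u'$.

Suppose also that $u'\ne-u$. Let $\nu$ be the component of $N$ normal to the plane of $u$ and $u'$. It is a non-trivial solution of $\Delta\nu+|\dd N|^2\nu=0$, so its zero set consists of regular curves meeting at isolated critical points. Define a measure by
\[
 \dd m_{u,u'}=\sin\bigl(\dist(N,u)\bigr)\,|\nabla\nu|\,\dd s\quad\text{on}\quad\Gamma=N^{-1}\bigl((u,u')\bigr),
\]
where $\dd s$ is arc length. Let $d(u,u')\ge0$ be the largest constant such that
\[
 \liminf_{R\to\infty}\frac1{R^2}\int\chi(z/R)\,\dd m_{u,u'}\ge d(u,u')\int\chi
\]
for all non-negative $\chi\in C_c^\infty(\C)$. Fix a countable dense subset $G_0$ of $G$.

\begin{lemma}\label{lem:axis}
There are a vector $v\in\R^3$ and a bounded function $t:G_0\to\R$ such that
\begin{equation}\label{eq:key}
 \bigl(t(u)-t(u')\bigr)\,v\cdot u\ \ge\ d(u,u')\qquad\text{for all }u,u'\in G_0,\ u'\ne\pm u .
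\end{equation}
If $\theta_{u,u'}$ is bounded for each pair $u,u'\in G_0$, one can take $v=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the conservation law.} Rotate so that $u=(0,0,1)$ and $u'$ lies in the half-plane $\{x_2=0,\ x_1>0\}$, and take $\nu=N_2$. Choose $\zeta$ positive on $(u,u')$. Off the closed arc, let $\Theta\in(0,2\pi)$ be the argument of $\zeta$. The function
\[
 n=(\theta_{u,u'}-\Theta\circ N)/2\pi
\]
is locally bounded, and is locally constant off $\Gamma\cup Z$. Near a point of $\Gamma$ it equals $\mathbf 1_{\{\nu>0\}}$ plus a constant. By \eqref{eq:F},
\[
 \dd(F\cdot u)=N_1\,{*\dd\nu}-\nu\,{*\dd N_1},
\]
and $N_1=\sin\dist(N,u)$ on $\Gamma$. Stokes' theorem now gives
\begin{equation}\label{eq:stokes}
 \int_\C n\;\dd(F\cdot u)\wedge\dd\chi=\int\chi\,\dd m_{u,u'},\qquad\chi\in C_c^\infty(\C).
\end{equation}
Isolated points, such as those of $Z$, contribute nothing, because $n\,\dd F$ is locally bounded.

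\emph{Step 2: passing to large scales.} Fix $u_0\in G_0$. The map $F$ is Lipschitz. By \eqref{eq:lip} and a diagonal argument, there are $R_k\to\infty$ such that
\[
 \frac{F(R_kz)}{R_k}\to A(z),\qquad\frac{\theta_{u,u_0}(R_kz)}{2\pi R_k}\to\ell_u(z)\quad(u\in G_0)
\]
locally uniformly, where $A$ and the $\ell_u$ have a common Lipschitz constant. The differentials of the rescaled maps $F$ converge weak-$*$ to $\dd A$. Insert $\chi(z/R_k)$ in \eqref{eq:stokes}, divide by $R_k^2$, pass to the limit and integrate by parts. We obtain
\begin{equation}\label{eq:ae}
 \dd(\ell_u-\ell_{u'})\wedge\dd(A\cdot u)\ge d(u,u')\,\dd x\wedge\dd y
\end{equation}
almost everywhere. By Rademacher's theorem, there is a point $z_*$ at which $A$ and all the $\ell_u$ are differentiable and all the inequalities \eqref{eq:ae} hold.

\emph{Step 3: the covectors $\dd\ell_u(z_*)$ are proportional.} Let $u,u',u_0$ be distinct, and choose $\zeta$ taking the values $0,1,\infty$ at these points. Put $Z'=N^{-1}\{u,u',u_0\}$ and consider a continuous branch
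\[
 \Phi=\bigl(\arg(\zeta\circ N),\ \arg(\zeta\circ N-1)\bigr):\C\setminus Z'\to\R^2 .
\]
Up to a constant, $\Phi=(\theta_{u,u_0},\theta_{u',u_0})$. Since $\zeta$ and $\zeta-1$ have the same imaginary part, $\Phi$ omits the set $Q=(\pi/2,-\pi/2)+2\pi\Z^2$. A small loop around a point of $Z'$ is mapped into a thin strip around one of the lines
\[
 \Phi_2\in\pi+2\pi\Z,\qquad\Phi_1\in2\pi\Z,\qquad\Phi_1-\Phi_2\in2\pi\Z,
\]
and these strips miss $Q$. Hence the image of any circle in $\C\setminus Z'$ has winding number zero around every point of $Q$.

Suppose that $\dd\ell_u(z_*)$ and $\dd\ell_{u'}(z_*)$ are independent. Then $(\ell_u,\ell_{u'})$ maps a small circle $\sigma$ about $z_*$ to a loop of winding number $\pm1$ around all points of some open disc. We may choose $\sigma$ so that every $R_k\sigma$ misses $Z'$. For large $k$, the loop $\Phi(R_k\sigma)$ then winds around a disc of radius comparable to $R_k$. Such a disc meets $Q$, a contradiction.

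Thus $\dd\ell_u(z_*)=t(u)\lambda$ for a fixed covector $\lambda$ and a bounded function $t$. If all the $\theta_{u,u'}$ are bounded, then all the $\ell_u$ vanish, and we take $\lambda=0$. Define $v$ by $\lambda\wedge\dd A(z_*)=v\,\dd x\wedge\dd y$. Then \eqref{eq:ae} becomes \eqref{eq:key}.
\end{proof}

Recurrence is used only in the next lemma.

\begin{lemma}\label{lem:density}
Let $w,w'\in\overline G$ with $w'\ne\pm w$. If $N$ takes a value in $(w,w')$, then $d(u,u')$ is bounded away from zero for $u,u'\in G$ close to $w,w'$.
\end{lemma}

\begin{proof}
Let $\nu$ be the component of $N$ normal to $w$ and $w'$. Regular points are dense in its zero set. So there is a point $z_0$ with $N(z_0)\in(w,w')$ and $\nabla\nu(z_0)\ne0$. This transverse crossing persists under $C^1$-small changes of $N$ and small changes of the endpoints. Hence there are a disc $D$ about $z_0$, a neighbourhood $\mathcal U$ of $N$ and $c_0>0$ such that
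\[
 m_{u,u'}(z+D)\ge c_0\,\mathbf 1_{\mathcal U}\bigl(N(z+\cdot)\bigr)
\]
for all $z$ and all $u,u'$ close to $w,w'$. Multiply by $\chi(z/R)/R^2$ and integrate. By \eqref{eq:lip} and \eqref{eq:stokes}, the disc $|z|\le R$ has $m_{u,u'}$-measure $O(R^2)$. So the left side becomes $|D|R^{-2}\int\chi(z/R)\,\dd m_{u,u'}+O(1/R)$, and recurrence gives $d(u,u')\ge c_0c/|D|$.
\end{proof}

\subsection{Construction of the great circle}

\begin{proof}[Proof of Theorem \ref{thm:recurrent}]
Call $w\in\overline G$ a \emph{center} if $N$ omits the arc $(w,w')$ for every $w'\in\overline G\setminus\{\pm w\}$. Let $v$ and $t$ be as in Lemma \ref{lem:axis}. Since $t$ is bounded, \eqref{eq:key} and Lemma \ref{lem:density} show that
\begin{equation}\label{eq:center}
 \text{every }w\in\overline G\text{ with }v\cdot w=0\text{ is a center.}
\end{equation}

\emph{No two centers are antipodal.} Suppose $w$ and $-w$ are centers. By \eqref{eq:block} there is a third point $u\in\overline G$. The arc $(w,u)$ is omitted, so any point $u'$ on it belongs to $G$, and $(u',-w)$ is omitted too. The two arcs cover an open half great circle, contrary to Lemma \ref{lem:liouville}.

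\emph{The vector $v$ cannot be zero.} Otherwise every point of $\overline G$ is a center. Then $\overline G$ contains no antipodal pair, and contains the arc joining any two of its points. So the cone $\{su: s>0,\ u\in\overline G\}$ is closed under addition, and $0$ is not in the convex hull of the compact set $\overline G$. Thus $\overline G$ lies in an open hemisphere, contrary to \eqref{eq:block}.

By \eqref{eq:block} there is a point $w\in\overline G\cap v^\perp$. By \eqref{eq:center} it is a center, and $-w\notin\overline G$.

\emph{The point $w$ is a pinch value.} Otherwise $w\in G$. For each $u\in G_0\setminus\{w\}$ the arc $(w,u)$ is omitted, so $\theta_{u,w}$ is bounded on its connected domain. Then all the $\theta_{u,u'}$ are bounded and we could take $v=0$, which has been excluded.

By Lemma \ref{lem:pinch}(1), $N\equiv w$ on at least one vertical line. On each such line $\beta$ is bounded, by Lemma \ref{lem:pinch}(2), because $N$ omits an arc issuing from $w$.

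\emph{The point $-w$ is essential.} Otherwise $-w\in P$, since $-w\notin G$. Among the vertical lines mapped to $w$ or to $-w$, there are then two adjacent ones with different values. They bound a strip. Inside it the preimages of $\pm w$ are isolated and have local degree zero. Removing them, we get a component $\Omega$ of $\C\setminus N^{-1}\{\pm w\}$ on which the longitude $\theta$ about $w$ has a continuous branch. This branch extends continuously to the boundary line that is mapped to $w$, where it equals $\beta$ plus a constant. By Lemma \ref{lem:osc}, $\theta$ has uniformly bounded oscillation on the horizontal segments that cross the strip within $\Omega$. These segments are dense in $\Omega$, so $\theta$ is bounded. This contradicts Lemma \ref{lem:liouville}.

Finally, fix a line $x=x_0$ mapped to $w$. As $\beta$ is not constant and $P$ is countable, we can choose $y_0$ with $\beta'(y_0)\ne0$ such that the great circle $\gamma$ through $w$ tangent to $N_x(x_0,y_0)$ misses $P\setminus\{\pm w\}$. By Lemma \ref{lem:pinch}(2), no arc of $\gamma$ issuing from $w$ is omitted. Since $w$ is a center, $\gamma$ misses $\overline G\setminus\{\pm w\}$. So every point of $\gamma\setminus\{w\}$ is essential, and (b) holds.
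\end{proof}

A small perturbation of $N$ may omit the pinch value. Nevertheless a great circle survives.

\begin{corollary}\label{cor:stable}
Let $N$ be recurrent and not circular. Every $C^1$ map that is sufficiently $C^1$-close to $N$ on a sufficiently large disc has a great circle in its image.
\end{corollary}

\begin{proof}
This is clear in case (a). In case (b), use gnomonic coordinates $(X,Y)$ centered at $w$, in which great circles are straight lines and $\gamma$ is $Y=0$. For $y$ in a small interval $[y_1,y_2]$ around $y_0$, the curves $x\mapsto N(x,y)$ are, near $x_0$, graphs $Y=g(X,y)$ over a neighbourhood of $|X|\le\delta$. They satisfy $g(0,y)=0$. Since $\beta'(y_0)\neq0$, for small $\delta$ the derivatives $g_X(\cdot,y_1)$ and $g_X(\cdot,y_2)$ are nowhere zero and have opposite signs.

A nearby map gives graphs $\tilde g(\cdot,y)$ with the same sign property. The two outer graphs cross at a point $(X_0,Y_0)$ near the origin. For each $|X|\le\delta$, the number $Y_0$ lies between $\tilde g(X,y_1)$ and $\tilde g(X,y_2)$. So the segment $\{Y=Y_0,\ |X|\le\delta\}$ is in the image. The rest of the great circle through this segment is close to a fixed compact arc of $\gamma\setminus\{w\}$. That arc consists of essential values, so the rest is in the image too.
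\end{proof}

\subsection{A theorem of Picard type}

\begin{theorem}\label{thm:picard}
\mbox{}
\begin{enumerate}
\item The image of a non-constant harmonic map from a $2$-torus to $\SSS^2$ contains a great circle.
\item The closure of the image of a non-constant harmonic map $\C\to\SSS^2$ contains a great circle.
\item A closed set $S\subset\SSS^2$ contains no great circle if and only if $|\dd N(0)|$ is bounded over all harmonic maps $N$ from the unit disc to $\SSS^2$ with image in $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider first a non-constant harmonic map $N$ on $\C$ with $|\dd N|$ bounded. Its Hopf differential is constant, by Liouville's theorem. If it is zero, then $N$ is meromorphic or anti-meromorphic. The image is then dense, and is all of $\SSS^2$ if $N$ is doubly periodic. Otherwise a similarity of $\C$ makes $N$ normalized. Every recurrent map covers a great circle, either because it is circular or by Theorem \ref{thm:recurrent}. This proves (1). In general, the closure of the set of translates of $N$ contains a recurrent map, whose image lies in $\overline{N(\C)}$. So (2) holds when $|\dd N|$ is bounded.

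If the bound in (3) fails, the rescaling argument of Zalcman \cite{zalcman} and elliptic estimates give a non-constant harmonic map $\C\to S$ with bounded differential. So $S$ contains a great circle. The converse is shown by the maps $(\cos kx,\sin kx,0)$. Finally, (2) follows by applying (3) to $S=\overline{N(\C)}$ and the maps $N(z_0+kz)$, where $\dd N(z_0)\ne0$.
\end{proof}

By the examples of \cite{aj}, part (1) does not extend to closed surfaces of arbitrary genus.

\section{Complete CMC surfaces and an application}\label{sec:cmc}

\subsection{The Gauss image of a complete surface}
A \emph{F\o lner sequence} on a complete surface is a sequence of non-negative, non-zero, compactly supported Lipschitz functions $\varphi_k$ with $\int|\nabla\varphi_k|\big/\int\varphi_k\to0$. One exists exactly when the Cheeger constant is zero. This is so if the surface is parabolic or has subexponential area growth.

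\begin{theorem}\label{thm:cmc}
Let $\Sigma$ be a complete connected surface immersed in $\R^3$ with constant mean curvature $H\ne0$, Gaussian curvature $K$ and Gauss map $N$.
\begin{enumerate}
\item If $\Sigma$ is embedded, or has a F\o lner sequence, or contains geodesic balls of arbitrarily large radius without umbilics, then $\overline{N(\Sigma)}$ contains a great circle.
\item If $\Sigma$ has a F\o lner sequence with $\limsup\int\varphi_k|K|\big/\int\varphi_k>0$, then $N(\Sigma)$ contains a great circle.
\item If $\Sigma$ is as in \textup{(2)} and is embedded, then $N(\Sigma)$ contains a neighbourhood of a great circle.
\end{enumerate}
\end{theorem}

We will use the following published results.
\begin{itemize}
\item[(F)] The Gauss map of a complete non-flat minimal surface in $\R^3$ omits at most four points (Fujimoto \cite{fujimoto}).
\item[(MT)] A complete embedded CMC surface with bounded second fundamental form is proper and has at most cubic area growth. The components of its limits under translations are properly immersed and Alexandrov embedded (Meeks and Tinaglia \cite[Section 2]{mt}).
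\item[(D)] A properly immersed, Alexandrov embedded CMC surface cannot be a torus or a topological plane. If it is an annulus, it is an unduloid or a round cylinder (Alexandrov's theorem; Meeks \cite{meeks}; Korevaar, Kusner and Solomon \cite{kks}).
\end{itemize}

\begin{proof}
If $N$ omits only finitely many points, all three conclusions hold. So assume that it omits infinitely many.

\emph{Step 1: bounded geometry.} If the second fundamental form were unbounded, the usual point selection and rescaling would give a complete non-flat minimal surface as a limit. Every value of its Gauss map is essential, and so is a value of $N$. This contradicts (F). Hence the second fundamental form and its derivatives are bounded. It follows that $\Sigma$ has conformal charts of uniform size, and that pointed translates of $\Sigma$ subconverge to complete CMC surfaces. No such limit is a sphere, since $N$ would then be onto.

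Let $q$ be the norm of the trace-free second fundamental form. In the uniform charts, $q$ is a smooth positive factor, with uniform bounds, times the modulus of a holomorphic function. These holomorphic functions form a normal family. No limit of them vanishes identically, as no limit surface is a sphere. By Hurwitz's theorem and by factoring out zeros, there are $c,C>0$ with
\begin{equation}\label{eq:q}
 q\ge c\ \text{ on }\Sigma\setminus\Sigma_1,\qquad\int_{B(p,1)}|\nabla\log q|\le C\ \text{ for all }p\in\Sigma .
\end{equation}
Here $\Sigma_L$ denotes the set of points within distance $L$ of an umbilic.

\emph{Step 2: $K\,\dd A$ has a bounded primitive.} Let $w$ be omitted by $N$. The form $\eta=-{*\dd}\log(1-p\cdot w)$, $p\in\SSS^2\setminus\{w\}$, is a primitive of the area form. In any stereographic coordinate,
\[
 \eta={*\dd}\log(1+|\zeta|^2)-2\,\dd\arg\bigl(\zeta-\zeta(w)\bigr),
\]
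without the last term if $\zeta(w)=\infty$. Since $|\dd N|^2\ge2H^2$, Lemma \ref{lem:osc} applies around every point, after a rotation of the chart. So $\Sigma$ has a cover by discs $B_i$, of uniform size and bounded overlap, on which $N^*\eta=\eta_i+\dd b_i$ with $\eta_i$ and $b_i$ uniformly bounded. We choose the cover so that it has a subordinate partition of unity $\rho_i$ with uniformly bounded gradients. Then
\[
 N^*\eta-\dd\Bigl(\sum\rho_ib_i\Bigr)=\sum(\rho_i\eta_i-b_i\,\dd\rho_i)
\]
is bounded, and its differential is $K\,\dd A$. Hence $|\int\psi K|\le C\int|\nabla\psi|$ for all $\psi\in C_c^\infty(\Sigma)$.

\emph{Step 3: umbilics are sparse.} We claim that for every $L\ge1$ and every compactly supported Lipschitz function $\varphi\ge0$,
\begin{equation}\label{eq:sparse}
 \int_{\Sigma_L}\varphi\le C_L\int_\Sigma|\nabla\varphi| .
\end{equation}
As distributions, $\Delta\log q=2K+2\pi\sum m_p\delta_p$, where $p$ runs over the umbilics and $m_p\ge1$. With Step 2 this gives, for $\psi\geq0$,
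\begin{equation}\label{eq:count}
 \sum_p\psi(p)\le\int|\nabla\psi|\,\bigl(C+|\nabla\log q|\bigr).
\end{equation}
Take $\psi=\sum\bar\varphi_i\rho_i$, where $\bar\varphi_i$ is the mean of $\varphi$ on $B_i$. By the $L^1$ Poincar\'e inequality on balls of fixed radius, there is $L'$ such that, at every point $p$,
\[
 |\nabla\psi(p)|\le C\int_{B(p,L')}|\nabla\varphi|,\qquad
 \int_{B(p,L+1)}\varphi\le C_L\psi(p)+C_L\int_{B(p,L')}|\nabla\varphi| .
\]
By the first inequality and \eqref{eq:q}, the right side of \eqref{eq:count} is at most $C_L\int|\nabla\varphi|$. Summing the second inequality over a maximal $1$-separated set of umbilics proves \eqref{eq:sparse}.

\emph{Step 4: limits far from the umbilics.} Away from the umbilics there are local coordinates in which \eqref{eq:norm} holds, unique up to $z\mapsto\pm z+\text{const}$. The flat metric $|\dd z|^2$ is a constant multiple of $q$ times the induced metric. By \eqref{eq:q}, the two metrics are uniformly equivalent outside $\Sigma_1$. For $p\notin\Sigma_L$, continuing the coordinate from $p$ therefore defines two maps $N(p\pm\cdot)$ on a disc whose radius tends to infinity with $L$. Their differentials are uniformly bounded.

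Let $\mathcal X$ be the set of all limits of such maps as $L\to\infty$. It is a compact translation invariant set of normalized maps, with images in $\overline{N(\Sigma)}$.

\emph{Proof of} (1). If $\Sigma$ is embedded, it has a F\o lner sequence, by Step 1 and (MT). If $\Sigma$ has a F\o lner sequence, then \eqref{eq:sparse} shows that $\Sigma_L\ne\Sigma$ for all $L$. So in each of the three cases $\mathcal X$ is non-empty. It contains a recurrent map, and this map covers a great circle.

\emph{Proof of} (2). Pass to a subsequence along which $\int\varphi_k|K|\big/\int\varphi_k$ has a positive limit. Choose $p\in\Sigma$ at random with law proportional to $\varphi_k\,\dd x\,\dd y$, and choose one of the two maps $N(p\pm\cdot)$ with equal probability. By \eqref{eq:sparse}, for each $L$ the probability that $p\in\Sigma_L$ tends to zero. So the laws of these random maps subconverge to a probability measure $\mu$ on $\mathcal X$.

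Translation by a fixed $z\in\C$ preserves $\dd x\,\dd y$. Far from the umbilics it changes $\varphi_k$ by at most $C|z|\int|\nabla\varphi_k|$ in $L^1$. Hence $\mu$ is invariant. Since $|K|\,\dd A=|N_x\times N_y|\,\dd x\,\dd y$, the $\mu$-mean of $|N_x\times N_y|(0)$ is positive. So the non-circular maps have positive measure, and one of them is recurrent. It is a limit of maps $N(p\pm\cdot)$, and Corollary \ref{cor:stable} gives a great circle in $N(\Sigma)$.

\emph{Proof of} (3). The non-circular map just found is the lifted Gauss map of a limit $\Sigma'$ of translates of $\Sigma$. This limit has no umbilics and carries the complete flat metric $|\dd z|^2$. So it is a topological plane, an annulus or a torus. By (MT) and (D), it is an unduloid. The Gauss map sends a neck circle of $\Sigma'$ onto a great circle, and is a local diffeomorphism along the neck. That great circle consists of essential values, so it has a neighbourhood in $N(\Sigma)$.
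\end{proof}

\begin{example}
Suppose that $\Sigma$ is obtained through \eqref{eq:frame} from a solution $\omega\not\equiv0$ of the sinh-Gordon equation that is almost periodic on $\C$. This includes the helicoidal surfaces of \cite{seaman} and the quasi-periodic surfaces of finite type. The area growth is quadratic and $|K|$ has positive mean, so (W) holds. By Theorem \ref{thm:counter}, (S) fails in this class. In particular, embeddedness cannot be dropped from part (3).
\end{example}

\begin{remark}\label{rem:open}
A counterexample to (W), if there is one, has bounded curvature and is of one of two kinds. Either it has positive Cheeger constant and every point lies within a bounded distance of an umbilic. Or $\mathcal X$ is non-empty and all its recurrent elements are circular, so that a round cylinder is a limit of the surface and the closure of the Gauss image contains a great circle. We have not excluded either kind.
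\end{remark}

\subsection{Null directions of maximal surfaces}
Let $N$ be a nowhere holomorphic harmonic map on a simply connected Riemann surface $M$, in the convention of \cite{bk}. For $v\in\SSS^2$, let $f^v:M\to\Nili$ be the generalized maximal surface obtained by taking $v$ as the vertical axis. Its singular set is $N^{-1}(v^\perp)$.

At a singular point the normal Gauss map $g$, which is the stereographic image of $N$, has modulus one. The image of $(f^v)^{-1}\dd f^v$ there is the null line spanned by $\Im(g)e_1-\Re(g)e_2-e_3$; see the proof of \cite[Theorem 4.1]{bk}. We call this line a \emph{null direction} of $f^v$. This formula identifies $v^\perp$ with the circle of all null lines in the Lie algebra, and $N(M)\cap v^\perp$ with the set of null directions of $f^v$.

\begin{corollary}
\mbox{}
\begin{enumerate}
\item If $M=\C$, or if $N$ is lifted from a surface as in Theorem \ref{thm:cmc}\textup{(1)}, then some $f^v$ has a dense set of null directions.
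\item If $N$ is doubly periodic, or is lifted from a surface as in Theorem \ref{thm:cmc}\textup{(2)}, then some $f^v$ has all null directions. In the situation of Theorem \ref{thm:cmc}\textup{(3)}, this holds for a non-empty open set of axes $v$.
\item There is a doubly periodic $N$, with image not contained in a great circle, for which the axes $v$ such that $f^v$ has all null directions lie on a single great circle.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Theorems \ref{thm:picard} and \ref{thm:cmc}. For (3), take the map of Theorem \ref{thm:counter}. A great circle $v^\perp$ in its image must pass through the pinch value $w$, so $v\in w^\perp$.
\end{proof}

\end{document}
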